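\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\epi}{{\bf e}}
\newcommand{\bx}{{\bf x}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\A}{{\mathcal A}}

\begin{document}
\title[Orbifold Jacobian algebras: a short proof]{A short proof of the existence and uniqueness of orbifold Jacobian algebras for invertible polynomials}
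\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basalaev, Takahashi and Werner proved that an invertible polynomial with a group $G$ of diagonal symmetries has exactly one $G$-twisted Jacobian algebra up to isomorphism.
We derive their theorem from one elementary lemma on indecomposable polynomials and the formal properties of the residue.
The proof uses no basis of the Jacobian algebra, no Hessian and no cocycle calculation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $f\in\CC[x_1,\dots,x_N]$ be a polynomial with finite-dimensional Jacobian algebra $\Jac(f)$, and let $G$ be a finite group of diagonal matrices preserving $f$.
Each $g\in G$ contributes a \emph{sector}, a copy of the Jacobian algebra of the restriction of $f$ to the fixed space of $g$.
Mirror symmetry for the Landau--Ginzburg orbifold $(f,G)$ requires a product on the sum of the sectors.

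In \cite{Ka}, R.~Kaufmann set up a general theory of such products, including their twisted commutativity and their tensor products.
In \cite{Kr}, M.~Krawitz wrote down a product for invertible polynomials, and obtained its associativity from the vanishing of triple products.
Francis, Jarvis, Johnson and Suggs \cite{FJJS} expressed this product through the adjoints of restriction maps with respect to the residue pairings.
Basalaev, Takahashi and Werner \cite{BTW} then gave axioms for a $\ZZ/2\ZZ$-graded \emph{$G$-twisted Jacobian algebra} $\Jac'(f,G)$.
Their main theorem says that for an invertible polynomial this algebra exists and is unique up to isomorphism.

Later, products on the sum of the sectors were constructed from Hochschild cohomology by Shklyarov \cite{Sh} and by He, Li and Li \cite{HLL}, and from matrix factorizations by Lee \cite{Lee}.
Basalaev and Takahashi \cite{BT} identified Shklyarov's algebra with $\Jac'(f,G)$ by a calculation of determinants, and they also recorded a K\"unneth formula for $\Jac'(f,G)$.
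Their comparison takes the theorem of \cite{BTW} as an input. We know of no proof of that theorem other than the original one.

The purpose of this paper is to give a simpler proof (Theorem~\ref{thm:main}).
In \cite{BTW}, monomial bases of Jacobian algebras are used to show that the product of the generators of any two sectors is a multiple of a minor of the Hessian matrix.
These minors are evaluated, the constants are normalized, and the axioms are verified through identities between signs of permutations.
All of these steps can be left out.

For the uniqueness, we calculate products only inside one indecomposable Thom--Sebastiani summand of $f$.
Multiplication then defines a homomorphism from a graded tensor product to $\Jac'(f,G_f)$, where $G_f$ is the full group of diagonal symmetries.
It preserves a non-degenerate pairing, so it is bijective, and the products between different summands need not be known.
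For the existence, associativity has to be checked only on one summand, where it comes down to an inclusion of ideals (Lemma~\ref{lem:key}).
Invariance under the automorphisms of $(f,G)$ becomes the transformation law of the residue.

Several ingredients are borrowed.
From \cite{BTW} we take the normalizing constants, the factorization of a pair of symmetries, and the use of a symmetry of determinant $\ne1$ to make products vanish.
The definition of the product by duality follows \cite{FJJS}, the determinant lines appear in \cite{Sh}, and the tensor decomposition is the one in \cite{FJJS,BT}.
We prove what we need of all this, as well as the relevant case of the Kreuzer--Skarke classification \cite{KS}.
Apart from basic commutative algebra, we quote only three standard properties of the Grothendieck residue.

\section{Preliminaries}

We write $\partial_i:=\partial/\partial x_i$, $d\bx:=dx_1\wedge\dots\wedge dx_N$ and $\epi[\alpha]:=\exp(2\pi\sqrt{-1}\alpha)$.
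A sum of polynomials in disjoint sets of variables is denoted by $\oplus$.

\begin{definition}
A polynomial $f\in\CC[x_1,\dots,x_N]$ is \emph{non-degenerate} if it is weighted homogeneous with positive weights and
\[
\Jac(f):=\CC[x_1,\dots,x_N]/(\partial_1f,\dots,\partial_Nf)
\]
has finite dimension.
\end{definition}

From now on $f$ is non-degenerate.
If $f$ has a linear monomial, then $\Jac(f)$ and all the sectors below are zero, and there is nothing to prove. We exclude this case.
Then the origin is the only critical point of $f$, the algebra $\Jac(f)$ is local, and the $\partial_if$ form a regular sequence in any order.

The Grothendieck residue is the linear form
\[
\lambda_f:\Jac(f)\longrightarrow\CC,\qquad
\lambda_f(a):={\rm Res}\begin{bmatrix}a\,d\bx\\ \partial_1f\ \dots\ \partial_Nf\end{bmatrix}.
\]
For $N=0$ it is the identity of $\CC$.
Local duality, the transformation law and the integral formula for the residue give the following facts.

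\begin{proposition}[cf.\ Chapter 5 of \cite{GH}]\leavevmode
\begin{itemize}
\item[(R1)] The bilinear form $\lambda_f(ab)$ on $\Jac(f)$ is non-degenerate.
\item[(R2)] If $\psi$ is a polynomial automorphism of $\CC^N$ fixing the origin, and $j\in\CC^*$ is its Jacobian determinant, then $\lambda_f(a)=j^2\,\lambda_{f\circ\psi}(\psi^*a)$.
\item[(R3)] For $a_1\in\Jac(f_1)$ and $a_2\in\Jac(f_2)$ we have $\lambda_{f_1\oplus f_2}(a_1a_2)=\lambda_{f_1}(a_1)\lambda_{f_2}(a_2)$.
\end{itemize}
\end{proposition}

Let $G_f$ be the group of invertible diagonal matrices preserving $f$, and let $g=\diag(g_1,\dots,g_N)\in G_f$ have finite order.
Writing $g_i=\epi[\alpha_i]$ with $0\le\alpha_i<1$, put $\age(g):=\sum_i\alpha_i$.
We say that $g$ \emph{moves} $x_i$ if $g_i\neq1$. Put
\[
\Fix(g):=\ker(\id-g),\qquad \Mov(g):={\rm im}(\id-g),\qquad d_g:=\dim\Mov(g),
\]
and $f^g:=f|_{\Fix(g)}$. Note that $\age(g)+\age(g^{-1})=d_g$.

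Let $\fa_g\subset\Jac(f)$ be the ideal generated by the variables moved by $g$.
If $g$ moves $x_i$, then $\partial_if$ vanishes on $\Fix(g)$, since $g^*(\partial_if)=g_i^{-1}\partial_if$.
Therefore $\Jac(f^g)=\Jac(f)/\fa_g$, and $f^g$ is non-degenerate.
We use the same letter for an element of $\Jac(f)$ and for its class in $\Jac(f^g)$.

\begin{definition}
Let $H_g\in\Jac(f)$ be the element, unique by (R1), such that
\begin{equation}\label{eq:H}
\lambda_f(aH_g)=\lambda_{f^g}(a)\qquad\text{for all }a\in\Jac(f).
\end{equation}
\end{definition}

Clearly $H_\id=1$ and $H_{g^{-1}}=H_g$. Applying (R1) to $f$ and to $f^g$, we get
\begin{equation}\label{eq:ann}
aH_g=0\quad\Longleftrightarrow\quad a\in\fa_g.
\end{equation}

\section{Orbifold Jacobian algebras}

This section recalls the definitions of \cite[Section 3]{BTW}. Let $G\subseteq G_f$ be a finite subgroup.

\subsection{Setup}
Put $\Omega_f:=\Omega^N(\CC^N)/(df\wedge\Omega^{N-1}(\CC^N))$ and $\zeta:=[d\bx]\in\Omega_f$.
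For $g\in G$ we have $\Omega_{f^g}=\Jac(f^g)\,\omega_g$, where $\omega_g$ is the class of the standard volume form of $\Fix(g)$, or of the function $1$ if $\Fix(g)=\{0\}$.
Put
\[
\Omega'_{f,G}:=\bigoplus_{g\in G}\Omega_{f^g},
\]
where the summand indexed by $g$ has parity $d_g$.
The \emph{orbifold residue pairing} is the non-degenerate bilinear form
\begin{equation}\label{eq:J}
J_{f,G}(a\,\omega_g,b\,\omega_h):=
\begin{cases}
(-1)^{d_g}\,\epi\left[-\tfrac12\age(g)\right]\,|G|\,\lambda_{f^g}(ab)&\text{if }gh=\id,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Let $\Aut(f,G)$ be the group of polynomial automorphisms $\varphi$ of $\CC^N$ with $f\circ\varphi=f$ and $\varphi^{-1}G\varphi=G$. It contains $G_f$.
If $g'=\varphi^{-1}g\varphi$, then $\varphi$ maps $\Fix(g')$ onto $\Fix(g)$.
The pull-backs $\Omega_{f^g}\to\Omega_{f^{g'}}$ define an operator $\varphi^*$ on $\Omega'_{f,G}$.

\subsection{Axioms}
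\begin{definition}[{\cite[Definition 15]{BTW}}]\label{def:axioms}
A \emph{$G$-twisted Jacobian algebra} of $f$ is an associative $\ZZ/2\ZZ$-graded $\CC$-algebra $(\Jac'(f,G),\circ)$ with the following properties.
\begin{itemize}
\item[(i)]
$\Jac'(f,G)=\bigoplus_{g\in G}\Jac'(f,g)$, where the sector $\Jac'(f,g)$ has parity $d_g$ and is isomorphic to $\Omega_{f^g}$ as a vector space.
\item[(ii)]
$\Jac'(f,g)\circ\Jac'(f,h)\subset\Jac'(f,gh)$, and $\Jac'(f,\id)$ is the algebra $\Jac(f)$.
\item[(iii)]
$\Omega'_{f,G}$ has a $\Jac'(f,G)$-module structure $\vdash$ which extends its $\Jac(f)$-module structure and satisfies $\Jac'(f,g)\vdash\Omega_{f^h}\subset\Omega_{f^{gh}}$.
The map $X\mapsto X\vdash\zeta$ is a bijection $\Jac'(f,G)\to\Omega'_{f,G}$.
\item[(iv)]
Let $\varphi\in\Aut(f,G)$ act on $\Jac'(f,G)$ by $\varphi^*X\vdash\varphi^*\zeta:=\varphi^*(X\vdash\zeta)$.
For $X\in\Jac'(f,g)$ and $Y\in\Jac'(f,h)$,
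\begin{itemize}
\item[(a)] $\varphi^*X\circ\varphi^*Y=\varphi^*(X\circ Y)$ for all $\varphi\in\Aut(f,G)$;
\item[(b)] $X\circ Y=(-1)^{d_gd_h}\,g^*Y\circ X$.
\end{itemize}
\item[(v)]
For $X\in\Jac'(f,g)$, $\omega\in\Omega_{f^h}$ and $\omega'\in\Omega'_{f,G}$,
\[
J_{f,G}(X\vdash\omega,\omega')=(-1)^{d_gd_h}J_{f,G}\bigl(\omega,((h^{-1})^*X)\vdash\omega'\bigr).
\]
\item[(vi)]
For each finite group $G'$ with $G\subseteq G'\subseteq G_f$, the inclusion $\Omega'_{f,G}\subset\Omega'_{f,G'}$ corresponds, under the bijections in (iii), to an algebra homomorphism $\Jac'(f,G)\to\Jac'(f,G')$.
\end{itemize}
\end{definition}

\subsection{Comments on the axioms}
A nowhere vanishing regular $N$-form is a constant multiple of $d\bx$, and no axiom depends on the constant. So nothing is lost by fixing $\zeta$, or by renumbering the variables.

Axiom (vi) refers to algebras for the larger groups, so their existence is part of the condition.
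The uniqueness proof uses it, as in \cite{BTW}, only for $G'=G_f$.
The existence proof produces one compatible family for all subgroups at once.

If $\Jac'(f,G)$ exists and its $G$-invariant subalgebra is unique up to isomorphism, this subalgebra is called the \emph{orbifold Jacobian algebra} $\Jac(f,G)$.

\section{Orbifold Jacobian algebras for invertible polynomials}

\subsection{Invertible polynomials}
\begin{definition}\label{def:inv}
A polynomial $f=\sum_{i=1}^Nc_i\prod_{j=1}^Nx_j^{E_{ij}}$ with all $c_i\ne0$ is \emph{invertible} if $\det E\neq0$ and both $f$ and its transpose
$\widetilde f:=\sum_{j=1}^Nc_j\prod_{i=1}^Ny_i^{E_{ij}}$ are non-degenerate.
\end{definition}

Since $\det E\ne0$, the group $G_f$ is finite, and the coefficients can be given any non-zero values by rescaling the variables.
A variable which is itself a monomial of $f$ has the same weight as $f$, so it occurs in no other monomial.
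Hence $f$ has a linear monomial if and only if $\widetilde f$ has one. By our convention neither does.

\begin{theorem}[{\cite[Theorem 21]{BTW}}]\label{thm:main}
For every invertible polynomial $f$ and every subgroup $G\subseteq G_f$, a $G$-twisted Jacobian algebra of $f$ exists.
Any two are related by an algebra isomorphism which is the identity on $\Jac(f)$ and respects the sectors, the action of $G$ and the pairing.
In particular, $\Jac(f,G)$ is well defined.
\end{theorem}

We begin with the only lemma in which the shape of $f$ matters.
After fixing notation, we prove the uniqueness and then the existence.
Call $f$ \emph{indecomposable} if it is not of the form $f_1\oplus f_2$ with both summands non-zero.

\begin{lemma}\label{lem:key}
Let $f$ be an indecomposable invertible polynomial.
There are a variable $x_i$ and an element $t\in G_f$ with $\det t\neq1$ such that, for all $g,h\in G_f\setminus\{\id\}$,
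\begin{itemize}
\item[(a)] $g$ moves $x_i$;
\item[(b)] $t$ acts trivially on $\Omega_{f^g}$;
\item[(c)] $\Ann(\fa_g)\subset\fa_h$ in $\Jac(f)$, unless $h=t=t^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take all coefficients to be $1$.
Suppose first that $f$ has no monomial $x_ix_j$ with $i\ne j$. We recall the argument of \cite{KS}.
As the $x_i$-axis is not critical, $f$ has a monomial $x_i^{a_i}$ or $x_i^{a_i}x_j$ with $j\ne i$, and here $a_i\ge2$.
These $N$ monomials are distinct, so there are no others.
Two indices $i\ne i'$ cannot have the same $j$, for then the curve $x_i^{a_i}+x_{i'}^{a_{i'}}=0$ in the $(x_i,x_{i'})$-plane would be critical.
Since $f$ is indecomposable, after renumbering we have
\[
f=x_1^{a_1}x_2+\dots+x_N^{a_N}x_{N+1},
\]
where either $x_{N+1}:=1$ (a chain), or $N\ge2$ and $x_{N+1}:=x_1$ (a loop).
The relations $g_{i+1}=g_i^{-a_i}$ show that every $g\ne\id$ moves $x_1$, which is (a).

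\emph{Chain.}
Take $t:=\diag(\epi[1/a_1],1,\dots,1)$. It is the identity on $\Fix(g)$, which gives (b).
We have $\partial_1f=x_1z$ with $z:=a_1x_1^{a_1-2}x_2$.
If $x_1b=\sum_ib_i\partial_if$, then $x_1(b-b_1z)\in(\partial_2f,\dots,\partial_Nf)$.
Modulo this ideal $\partial_1f$ is not a zero divisor, so neither is its factor $x_1$. Hence $b=b_1z$ in $\Jac(f)$, and
\[
\Ann(\fa_g)\subset\Ann(x_1)=(z).
\]
Now $z\in\fa_h$ unless $a_1=2$ and $h$ moves only $x_1$, in which case $h=t=t^{-1}$. This is (c).

\emph{Loop.}
By cyclic symmetry, every $g\neq\id$ moves all the variables.
So (b) holds for any $t$, and $\fa_g=\fa_h$ is the maximal ideal $\fm$ of $\Jac(f)$.
As $f$ has no terms of degree $\le2$, we have $\fm\ne0$. Thus $\Ann(\fm)$ is a proper ideal, which is (c).
Take $t:=\diag(\epi[r_1],\dots,\epi[r_N])\in G_f$, where $(r_1,\dots,r_N)$ is the first column of $E^{-1}$.
The sum $\sum_ir_i$ is the weight of $y_1$ when $\widetilde f$ has weight $1$. It lies strictly between $0$ and $1$, so $\det t\ne1$.

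\emph{Mixed quadratic monomials.}
Suppose now that the first monomial of $f$ is $x_1x_2$. We argue by induction on $N$.
The variable $y_1$ occurs only in the first two monomials of $\widetilde f$, each time with exponent $1$.
As the $y_1$-axis is not critical, one of the two is quadratic. After renumbering, the first is $y_1y_2$. Thus
\[
f=x_1(x_2+M)+F(x_2,\dots,x_N),\qquad
E=\begin{pmatrix}1&1&0\\ 1&0&\beta\\ 0&\gamma&D\end{pmatrix}.
\]
Here $M\ne x_2$ is a monomial of the same weight as $x_2$, so it is a non-constant monomial in $x_3,\dots,x_N$.
The column $\gamma$ is non-zero, since $y_1$ is not a monomial of $\widetilde f$. Put
\[
f':=F(-M,x_3,\dots,x_N),\qquad w:=x_2+M,\qquad u:=x_1+(F-f')/w.
\]
Then $u,w,x_3,\dots,x_N$ are polynomial coordinates in which $f=uw\oplus f'$, and each $g\in G_f$ has the same matrix in them as before.

The exponent matrix of $f'$ is $D+\gamma\beta$, whose determinant is $-\det E$.
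The same substitution applied to $\widetilde f$ leads to the transposed matrix. Hence $f'$ is invertible.
It is also indecomposable. Indeed, $M$ divides a monomial of $f'$ because $\gamma\neq0$; so in a decomposition of $f'$ one summand would avoid the variables of $M$, and would split off from $f$.
Restriction $G_f\to G_{f'}$ is bijective, with inverse given by $g_2=g_1^{-1}=M(g_3,\dots,g_N)$, and it preserves determinants.

For every $g$, the polynomial $f^g$ is either $(f')^g$ or $uw\oplus(f')^g$, and $du\wedge dw$ is $G_f$-invariant.
So the algebra $\Jac(f)$, its ideals $\fa_g$ and the $G_f$-modules $\Omega_{f^g}$ are the same as for $f'$.
The lemma for $f$ therefore follows from the lemma for $f'$.
\end{proof}

\begin{remark}
The last case can be skipped if monomials $x_ix_j$ are forbidden, as in \cite{FJJS,HLL}.
Definition~\ref{def:inv}, which is that of \cite{BTW}, allows them.
It even allows polynomials that are not sums of chains and loops, such as $x_1x_2+x_1x_3x_4+x_2x_3^2+x_4^3$.
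\end{remark}

\subsection{Notations}
Let $f$ be invertible. Write $f=f_1\oplus\dots\oplus f_p$ with indecomposable summands, and number the variables summand by summand.
Each $f_\nu$ is invertible, and $G_f=\prod_\nu G_{f_\nu}$. We denote the components of $g\in G_f$ by $g^{(\nu)}$. Put
\[
\A=\A(f):=\bigoplus_{g\in G_f}\A_g,\qquad
\A_g:=\Jac(f^g)\otimes\Lambda^{d_g}\Mov(g)=\Jac(f^g)\,v_g,
\]
where $v_g$ is the wedge product, in increasing order, of the standard basis vectors lying in $\Mov(g)$. We give $\A_g$ the parity $d_g$.
Contraction with $d\bx$ defines an isomorphism of $\Jac(f)$-modules $\Theta:\A\to\Omega'_{f,G_f}$ with $\Theta(v_\id)=\zeta$, namely
\begin{equation}\label{eq:Theta}
\Theta(a\otimes\xi):=\epi\left[\tfrac18d_g(d_g+1)\right]\,a\,\bigl[(\iota_\xi d\bx)|_{\Fix(g)}\bigr],\qquad a\otimes\xi\in\A_g.
\end{equation}

Let $\varphi\in\Aut(f,G)$. It fixes the origin, which is the only critical point of $f$. Let $L$ be its differential there, so that $\varphi^*\zeta=\det L\cdot\zeta$.
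In accordance with axiom (iv), we let $\varphi$ act on $\bigoplus_{g\in G}\A_g$ by $\Theta(\varphi^*X):=(\det L)^{-1}\varphi^*\Theta(X)$.
For $g\in G$, the matrix $g'=\varphi^{-1}g\varphi$ equals $L^{-1}gL$.
The isomorphism $\varphi:\Fix(g')\to\Fix(g)$ has constant Jacobian determinant, so it pulls back constant volume forms as $L$ does.
Since $L^*(\iota_\xi d\bx)=\det L\cdot\iota_{L^{-1}\xi}d\bx$, we obtain
\begin{equation}\label{eq:action}
\varphi^*(a\otimes\xi)=\varphi^*a\otimes L^{-1}\xi\in\A_{g'},\qquad a\otimes\xi\in\A_g.
\end{equation}

\begin{definition}
Put $c_g:=(-1)^{d_g(d_g-1)/2}\,\epi\left[-\tfrac12\age(g)\right]$.
If $f$ is indecomposable, let $\circ$ be the $\Jac(f)$-bilinear product on $\A$ with unit $v_\id$ such that, for $g,h\neq\id$,
\begin{equation}\label{eq:table}
v_g\circ v_h:=
\begin{cases}
c_gH_g\,v_\id&\text{if }gh=\id,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
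It is well defined by \eqref{eq:ann}, and it respects the parity.
In general, identify $\A$ with $\A(f_1)\otimes\dots\otimes\A(f_p)$ by $v_g=v_{g^{(1)}}\otimes\dots\otimes v_{g^{(p)}}$, and let $\circ$ be the $\ZZ/2\ZZ$-graded tensor product of these products, with the Koszul sign rule.
\end{definition}

Extend $\lambda_f$ to $\A$ by zero on the sectors $\A_g$ with $g\ne\id$.

\begin{lemma}\label{lem:pairing}
For $X,Y\in\bigoplus_{g\in G}\A_g$ we have $J_{f,G}(\Theta X,\Theta Y)=|G|\,\lambda_f(X\circ Y)$.
\end{lemma}

\begin{proof}
By (R3), $H_g$ is the product of the $H_{g^{(\nu)}}$.
The age is additive over the summands, and with $d_\nu:=d_{g^{(\nu)}}$ we have $\binom{d_g}{2}=\sum_\nu\binom{d_\nu}{2}+\sum_{\mu<\nu}d_\mu d_\nu$.
The last sum is the exponent of the Koszul sign. Hence
\begin{equation}\label{eq:inverse}
v_g\circ v_{g^{-1}}=c_gH_g\,v_\id\qquad\text{for all }g\in G_f,
\end{equation}
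and so $\lambda_f(av_g\circ bv_{g^{-1}})=c_g\lambda_{f^g}(ab)$.
The contractions in \eqref{eq:Theta} for $v_g$ and $v_{g^{-1}}$ are $\pm\omega_g$ and $\pm\omega_{g^{-1}}$, with the same sign.
As $\epi[d(d+1)/4]\,(-1)^{d}=(-1)^{d(d-1)/2}$, formula \eqref{eq:J} gives $|G|\,c_g\lambda_{f^g}(ab)$ for the left-hand side.
On all other pairs of sectors both sides vanish.
\end{proof}

\subsection{Uniqueness}
By axiom (vi), a $G$-twisted Jacobian algebra is the sum of the sectors indexed by $G$ in a $G_f$-twisted one.
So the uniqueness in Theorem~\ref{thm:main} follows from the next statement.

\begin{proposition}
Every $G_f$-twisted Jacobian algebra of $f$ is isomorphic to $(\A,\circ)$, by a map which is the identity on $\Jac(f)$ and respects the sectors, the action of $G_f$ and the pairing.
\end{proposition}

\begin{proof}
Transport its product to $\A$ by $X\mapsto\Theta^{-1}(X\vdash\zeta)$, and call the result $*$.
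By (iii), and by (iv)(b) with $g=\id$, the product $*$ is $\Jac(f)$-bilinear with unit $v_\id$.
Axiom (v) with $\omega=\zeta$ reads $J_{f,G_f}(\Theta X,\Theta Y)=J_{f,G_f}(\zeta,\Theta(X*Y))$. By Lemma~\ref{lem:pairing} this means
\begin{equation}\label{eq:trace}
\lambda_f(X\circ Y)=\lambda_f(X*Y),\qquad X,Y\in\A.
\end{equation}

We claim that $*$ and $\circ$ agree on each tensor factor $\A(f_\nu)\subset\A$.
Let $g,h\in G_{f_\nu}\setminus\{\id\}$.
If $gh=\id$, apply \eqref{eq:trace} to $X=av_g$ and $Y=v_h$ for all $a\in\Jac(f)$. By (R1) we get $v_g*v_h=v_g\circ v_h$.
If $gh\ne\id$, take $t\in G_{f_\nu}$ from Lemma~\ref{lem:key}.
It fixes the variables of the other summands, so by Lemma~\ref{lem:key}(b) it acts on each of $\A_g$, $\A_h$ and $\A_{gh}$ by the scalar $(\det t)^{-1}\ne1$.
Axiom (iv)(a) then forces $v_g*v_h=0$. This proves the claim.

For $\mu\neq\nu$, the group $G_{f_\mu}$ acts trivially on $\A(f_\nu)$. By (iv)(b), the subalgebras $\A(f_\mu)$ and $\A(f_\nu)$ of $(\A,*)$ commute in the graded sense. Therefore
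\[
\Phi:(\A,\circ)\longrightarrow(\A,*),\qquad X_1\otimes\dots\otimes X_p\mapsto X_1*\dots*X_p,
\]
is multiplicative. It is the identity on $\Jac(f)$, it preserves the sectors, and it commutes with $G_f$ by (iv)(a). In particular,
\[
\lambda_f(\Phi X*\Phi Y)=\lambda_f(\Phi(X\circ Y))=\lambda_f(X\circ Y).
\]
By \eqref{eq:trace} and Lemma~\ref{lem:pairing}, this says that $\Phi$ preserves the orbifold residue pairing.
The pairing is non-degenerate, so $\Phi$ is injective, and hence bijective.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:ass}
The product $\circ$ on $\A$ is associative and satisfies {\rm(iv)(b)}.
\end{proposition}

\begin{proof}
Both properties pass to graded tensor products, the second because $G_{f_\mu}$ acts trivially on $\A(f_\nu)$ for $\mu\ne\nu$. So let $f$ be indecomposable.
It suffices to test both on the generators, as $\circ$ is $\Jac(f)$-bilinear and $g^*(a)v_g=av_g$ for $a\in\Jac(f)$.
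Both are clear if one of the generators is $v_\id$.

Let $g,h,k\ne\id$. If $(v_g\circ v_h)\circ v_k\ne0$, then $h=g^{-1}$ and $H_g\notin\fa_k$.
By \eqref{eq:ann} this means $H_gH_k\ne0$, so also $H_k\notin\fa_g$.
But $H_g\in\Ann(\fa_g)$ and $H_k\in\Ann(\fa_k)$, so Lemma~\ref{lem:key}(c) gives $g=h=k=t=t^{-1}$.
The same conclusion holds if $v_g\circ(v_h\circ v_k)\ne0$.
In this one remaining case both triple products equal $c_tH_tv_t$.

In (iv)(b), both sides vanish unless $h=g^{-1}$. In that case $g^*v_h=\epi[-\age(g)]\,v_h$ by \eqref{eq:action}, and we need
$c_g=(-1)^{d_g}\epi[-\age(g)]\,c_{g^{-1}}$.
This follows from $\age(g)+\age(g^{-1})=d_g$.
\end{proof}

Axiom (iv)(a) has to be checked for each $G$, because $\Aut(f,G)$ need not normalize $G_f$.
For example, if $f=x_1^2+x_2^2$ and $G=\{\pm\id\}$, it contains all rotations.

\begin{proposition}\label{prop:aut}
Let $\varphi\in\Aut(f,G)$ and $g,h\in G$. Then $\varphi^*X\circ\varphi^*Y=\varphi^*(X\circ Y)$ for all $X\in\A_g$ and $Y\in\A_h$.
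\end{proposition}

\begin{proof}
Let $L$, $g'=L^{-1}gL$ and $h'=L^{-1}hL$ be as in \eqref{eq:action}.
Suppose that $\Mov(g)\cap\Mov(h)\cap\Mov(gh)\ne0$. Then some variable is moved by all of $g$, $h$ and $gh$, so $\A_g\circ\A_h=0$ by \eqref{eq:table}.
The pair $(g',h')$ satisfies the same condition, and both sides vanish.

Otherwise, Lemma~\ref{lem:key}(a) shows that for each $\nu$ one of $g^{(\nu)}$, $h^{(\nu)}$ and $(gh)^{(\nu)}$ is the identity.
Hence $g=g_0k$ and $h=k^{-1}h_0$, where $g_0,k,h_0\in G_f$ are non-trivial on pairwise disjoint sets of summands. Consider the subspaces
\begin{align*}
P&:=\Mov(g)\cap\Fix(h),& Q&:=\Mov(g)\cap\Mov(h),\\
R&:=\Fix(g)\cap\Mov(h),& W&:=\Fix(g)\cap\Fix(h).
\end{align*}
They are $\Mov(g_0)$, $\Mov(k)$, $\Mov(h_0)$ and $\Fix(g_0kh_0)$ respectively, and $\Fix(gh)=W\oplus Q$.
Let $\pi$ and $\rho$ be any generators of the top exterior powers of $P$ and $R$, and let $\theta$ be the standard generator for $Q$.
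For two symmetries that are non-trivial on disjoint sets of summands, the Koszul rule says that $\circ$ is the wedge product.
Associativity and \eqref{eq:inverse} therefore give the product $\A_g\otimes\A_h\to\A_{gh}$ as
\begin{equation}\label{eq:product}
(a\otimes\pi\wedge\theta)\circ(b\otimes\theta\wedge\rho)=c_k\,abH_k\otimes\pi\wedge\rho.
\end{equation}
By (R3), and by \eqref{eq:H} for the summands on which $k$ is non-trivial,
\begin{equation}\label{eq:relative}
\lambda_{f^{gh}}(aH_k)=\lambda_{f|_W}(a)\qquad\text{for all }a\in\Jac(f).
\end{equation}

Construct $k',P',Q',R',W',\theta'$ from $(g',h')$ in the same way.
Then $L$ maps $P',Q',R',W'$ onto $P,Q,R,W$, and $\varphi$ maps $W'$ onto $W$.
We have $c_{k'}=c_k$, since $c_k$ depends only on the eigenvalues of $g$ on $Q$.
Write $L\theta'=\delta\theta$. By \eqref{eq:action} and \eqref{eq:product}, it remains to prove that
\begin{equation}\label{eq:last}
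\delta^2\,\varphi^*H_k=H_{k'}\qquad\text{in }\Jac(f^{g'h'}).
\end{equation}
Let $j$ be the Jacobian determinant of $\varphi:W'\to W$.
That of $\varphi:W'\oplus Q'\to W\oplus Q$ is constant, so it can be read off from $L$ and equals $\pm j\delta$.
By (R2) and \eqref{eq:relative},
\begin{align*}
j^2\delta^2\,\lambda_{f^{g'h'}}(\varphi^*a\cdot\varphi^*H_k)
&=\lambda_{f^{gh}}(aH_k)=\lambda_{f|_W}(a)\\
&=j^2\,\lambda_{f|_{W'}}(\varphi^*a)=j^2\,\lambda_{f^{g'h'}}(\varphi^*a\cdot H_{k'})
\end{align*}
for all $a$. Now \eqref{eq:last} follows from (R1).
\end{proof}

For each subgroup $G\subseteq G_f$, define
\[
\Jac'(f,G):=\bigoplus_{g\in G}\A_g,\qquad X\vdash\Theta(Y):=\Theta(X\circ Y).
\]
Since $\circ$ is associative, axioms (i), (ii), (iii) and (vi) hold by construction.
Axiom (iv) is given by Propositions~\ref{prop:ass} and~\ref{prop:aut}.
For (v), write $\omega=\Theta(Y)$ and $\omega'=\Theta(Z)$. By Lemma~\ref{lem:pairing} the axiom reads
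\[
\lambda_f(X\circ Y\circ Z)=(-1)^{d_gd_h}\,\lambda_f\bigl(Y\circ(h^{-1})^*X\circ Z\bigr),
\]
and this follows from (iv)(b) applied to the pair $(Y,(h^{-1})^*X)$.
This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
Suppose that $G\subset{\rm SL}(N;\CC)$. Then the form $\lambda_f(X\circ Y)$ is $G$-invariant by (R2) and (iv)(a), so it remains non-degenerate on the $G$-invariant part.
Together with (iv)(b), this recovers the statement of \cite{BTW} that $\Jac(f,G)$ is a $\ZZ/2\ZZ$-graded commutative Frobenius algebra.
\end{remark}

\end{document}
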